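\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{MDS Codes with $\delta$-Optimal Access Property:\\ Small Fields, Optimal Sub-packetization, and Multiple Repair Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k)$ MDS code has the $\delta$-optimal access property if each node can be rebuilt by reading a fraction $1/\delta$ of the data in any $k+\delta-1$ other nodes. For general $\delta$, the known codes of this kind with the smallest sub-packetization level $\delta^{\lceil n/\delta\rceil}$ use at least $\delta n$ field elements, and the field size guaranteed for all $n$ is exponential in $\delta$. We give such codes in closed form for all $n,k,\delta$ over every field of size $q>(3\delta-2)\lceil n/\delta\rceil$, which is about $3n$. A converse shows that this field size is optimal up to a constant factor. More generally, when $k\ge\lceil n/\delta\rceil+2$, the least sub-packetization level over any $\F_q$ is $\delta^{\lceil n/\delta\rceil}(\log_q n+O(1))$. We then consider several values of $\delta$ at once. Over every field, one code of sub-packetization level $2^{O(n)}$ has optimal access for all $\delta\in[2:n-k]$, while the best previous level is $\lcm(2,\ldots,n-k)^{\lceil n/2\rceil}$. When each prescribed value of $\delta$ divides the next and $n$ is a large multiple of the last, we determine the least level exactly.
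\end{abstract}

\section{Introduction}

A distributed storage system based on an $(n,k)$ maximum distance separable (MDS) code keeps $N$ symbols of $\F_q$ in each of $n$ nodes and survives the loss of any $r=n-k$ nodes. The most common failure is that of a single node, and its cost is the amount of data that must be read and transmitted to replace it. Dimakis \textit{et al.} \cite{Dimakis} showed that a repair from $d=k+\delta-1$ helper nodes, $2\le\delta\le r$, transmits at least
\begin{equation}\label{cutset}
dN/\delta
\end{equation}
symbols. A node has the \textit{$\delta$-optimal repair property} if \eqref{cutset} is attained for every choice of $d$ helpers. It has the \textit{$\delta$-optimal access property} if, in addition, the helpers read only the symbols they send.

Optimal access forces the \textit{sub-packetization level} $N$ to be large. Under the usual assumption that the positions read depend only on the failed node, a high-rate code needs $N\ge\delta^{\lceil n/\delta\rceil}$ \cite{TWB,BVK}. For $\delta=r$ this level is attained over fields of size about $n$ \cite{YB2,SVK,LTT}. The case $\delta<r$ has been harder. Rawat \textit{et al.} \cite{RKV} attained the bound over very large fields. Ye and Barg \cite{YB1} gave explicit codes with $N=\delta^n$, and Vajha \textit{et al.} \cite{VBK} attained the bound explicitly for $\delta\le4$. Liu, Li and Tang \cite{LLT} introduced a transformation that treats two nodes at a time, and obtained $N=\delta^{\lceil n/2\rceil}$ for every $\delta$ with $q\ge n+\delta\lceil n/2\rceil$.

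The strongest result known to us is due to Li, Wang, Hu and Ye \cite{LWHY}, who reached $N=\delta^{\lceil n/\delta\rceil}$ for every $\delta$. Their code uses $\delta n$ distinct field elements, chosen so that $2^\delta-1$ determinants are nonzero in each group of $\delta$ nodes. A valid choice exists if $q\ge\delta n+(\delta-1)2^{\delta-2}$, and also if $q>\delta n$ when $n$ is large compared with $\delta$. They also obtained $\delta$-optimal repair, without optimal access, at $N=\delta^{\lceil n/(\delta+1)\rceil}$.

The number of available helpers varies in practice, so it is useful for one code to serve every $\delta$ in a set $\Delta\subseteq[2:r]$. This problem is raised at the end of \cite{LLT}. Write $\delta_0=\min\Delta$. The codes of \cite{YB1} have $N=\lcm(\Delta)^n$. Liu, Li and Tang \cite{LLT2} lowered this to $\lcm(\Delta)^{\lceil n/\delta_0\rceil}$ for $\delta_0\le4$, and to $\lcm(\Delta\cup\{4\})^{\lceil n/4\rceil}$ otherwise. For $\Delta=[2:r]$, all of these are $2^{\Theta(nr)}$.

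In this paper we improve both lines of work and prove converses. Tables \ref{T1} and \ref{T2} compare the parameters. The results are as follows.

\begin{table}[htbp]
\centering
\caption{Explicit $(n,k)$ MDS codes with $\delta$-optimal repair for all nodes, $2\le\delta\le r$.}\label{T1}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline Code & Sub-packetization level & Field size & Optimal access\\
\hline\hline Ye--Barg \cite{YB1} & $\delta^n$ & $q\ge n+1$ & Yes\\
\hline Liu--Li--Tang \cite{LLT} & $\delta^{\lceil n/2\rceil}$ & $q\ge n+\delta\lceil n/2\rceil$ & Yes\\
\hline Li--Wang--Hu--Ye \cite{LWHY} & $\delta^{\lceil n/\delta\rceil}$ & $q\ge\delta n+(\delta-1)2^{\delta-2}$ & Yes\\
\hline Theorem \ref{main} & $\delta^{\lceil n/\delta\rceil}$ & $q>(3\delta-2)\lceil n/\delta\rceil$ & Yes\\
\hline\hline Li--Tang--Song \cite{LTS} & $\delta^{\lceil n/2\rceil}$ & $q>\delta\lceil n/2\rceil$, $\gcd(\delta,q-1)=1$ & No\\
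\hline Li--Wang--Hu--Ye \cite{LWHY} & $\delta^{\lceil n/(\delta+1)\rceil}$ & $q\ge\delta n+O_\delta(1)$ & No\\
\hline Theorem \ref{main} & $\delta^{\lceil n/(\delta+1)\rceil}$ & $q>(3\delta+1)\lceil n/(\delta+1)\rceil$ & No\\
\hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering
\caption{Sub-packetization levels for $\delta$-optimal access with all $\delta\in\Delta$. In the last column, $2^s\mid n$ and $n\ge2^sr$.}\label{T2}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline & $\Delta=[2:r]$ & $\Delta=\{2,4,\ldots,2^s\}$\\
\hline\hline Ye--Barg \cite{YB1} & $\lcm(2,\ldots,r)^n$ & $2^{sn}$\\
\hline Liu--Li--Tang \cite{LLT2} & $\lcm(2,\ldots,r)^{\lceil n/2\rceil}$ & $2^{sn/2}$\\
\hline Theorems \ref{chain} and \ref{all} & $6^n\,2^{O(r\log(2n/r))}=2^{O(n)}$ & $2^{n-n/2^s}$\\
\hline Lower bound, $k\ge n/2$ & $2^{n/2}$ & $2^{n-n/2^s}$\\
\hline
\end{tabular}
\end{table}

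\begin{itemize}
\item The level $\delta^{\lceil n/\delta\rceil}$ is attained in closed form over every field with $q>(3\delta-2)\lceil n/\delta\rceil$. If $\delta\mid q-1$, then $q>2\delta\lceil n/\delta\rceil$ is enough. For example, $\F_{256}$ supports $\delta=8$ for all $n\le88$, whereas the general bound of \cite{LWHY} asks for $q\ge8n+448$. The same construction attains $\delta^{\lceil n/(\delta+1)\rceil}$ without optimal access (Theorem \ref{main}). The gain in field size concerns $3\le\delta<r$.
\item If $k\ge\lceil n/\delta\rceil+2$, the level $\delta^{\lceil n/\delta\rceil}$ requires $q>n/4$, even for nonlinear codes. Over an arbitrary field the least level lies between $\delta^{\lceil n/\delta\rceil}(\log_qn-2)$ and $\delta^{\lceil n/\delta\rceil}(\log_qn+4)$ (Theorem \ref{tradeoff}).
\item Every set $\Delta$ can be supported over every field with $N\le(3\delta_0)^{2\lceil n/\delta_0\rceil}2^{O(r\log(2n/r))}$ (Theorem \ref{all}). Thus the least level of a high-rate code with all repair degrees is $2^{\Theta(n)}$. For divisor chains we find the exact optimum (Theorem \ref{chain}). Unlike the codes of \cite{YB1,LLT2}, these codes are not given in closed form.
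\end{itemize}

Our single-degree code builds on \cite{LWHY}. The shape of the matrices in Section \ref{secseed} is taken from there, and so is the reduction to conditions inside one group, which Section \ref{sectrans} recasts as a transformation. The new ingredient is a choice of eigenvalues that satisfies all these conditions at once and uses only $O(\delta)$ elements per group. Its proof uses symmetric matrices in a way reminiscent of product-matrix codes \cite{RSK}. The converses extend the intersection method of \cite{TWB,BVK}.

\section{Preliminaries}

Let $[a:b)=\{a,\ldots,b-1\}$ and $[a:b]=\{a,\ldots,b\}$. We write $I_N$ for the identity matrix and $\otimes$ for the Kronecker product. Eigenvalues are taken in the algebraic closure of $\F_q$. Node $i\in[0:n)$ stores a column vector $\f_i\in\F_q^N$, and $\f_i|_S$ is its restriction to $S\subseteq[0:N)$.

\subsection{MDS Property}

A code is an $(n,k)$ MDS code if its projection onto any $k$ nodes is a bijection onto $\F_q^{kN}$. Each code that we construct comes from a family $\mathcal A=(A_0,\ldots,A_{n-1})$ of $N\times N$ matrices, through the parity-check equations
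\begin{equation}\label{pc}
\sum_{i=0}^{n-1}A_i^t\f_i=\mathbf 0,\qquad t\in[0:r).
\end{equation}
The \textit{spectrum} of $\mathcal A$ is the set of all eigenvalues of its members. We call $\mathcal A$ an \textit{MDS family} if
\begin{itemize}
\item[C1.] for every nonempty $B\subseteq[0:n)$, the block matrix $(A_i^t)_{t\in[0:|B|),\,i\in B}$ is nonsingular.
\end{itemize}

\subsection{Optimal Repair Property}

We use the repair model of \cite{LLT,LLT2}. To repair node $i$, each helper $j$ sends $R\f_j$, where the $\frac N\delta\times N$ matrix $R$ depends only on $i$ and $\delta$. These data must determine $\f_i$ for every set of $k+\delta-1$ helpers. The access is optimal if $R$ is a \textit{selection matrix}, that is, $R\f_j=\f_j|_S$ for a set $S$ of size $N/\delta$. We call $S$ the \textit{access set}.

A full-rank $\frac N\delta\times N$ matrix $R$ is a \textit{$\delta$-repair matrix} of node $i$ in the family $\mathcal A$ if
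\begin{itemize}
\item[C2.] there are matrices $\tilde A_j$ with $RA_j=\tilde A_jR$ for all $j\ne i$, and for every $D\subseteq[0:n)\setminus\{i\}$ the square matrix with block rows
\[
\big(RA_i^t,\ (\tilde A_j^t)_{j\in D}\big),\qquad t\in[0:\delta+|D|),
\]
is nonsingular.
\end{itemize}
Every eigenvalue of $\tilde A_j$ is an eigenvalue of $A_j$, since $R$ has full row rank.

\begin{Lemma}\label{basic}
Let $\mathcal A$ be an MDS family and $r<n$. Then \eqref{pc} defines an $(n,n-r)$ MDS code. If $\delta\le r$ and $R$ is a $\delta$-repair matrix of node $i$, then node $i$ has the $\delta$-optimal repair property with the matrix $R$.
\end{Lemma}
\begin{proof}
The first claim is C1 with $|B|=r$. For the second, let $D$ consist of the $r-\delta$ surviving nodes that are not helpers. Multiplying \eqref{pc} by $R$ shows that the helpers' data determine $RA_i^t\f_i+\sum_{j\in D}\tilde A_j^tR\f_j$ for $t\in[0:r)$. By C2, these vectors determine $\f_i$.
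\end{proof}

We will also use three simple facts.
\begin{itemize}
\item[P1.] C1 and C2 remain true when some matrices are deleted from the family.
\item[P2.] They remain true, with the same repair matrices, when every $A_i$ is replaced by $aA_i+\theta I_N$ with $a\ne0$. This substitution acts on the block rows by an invertible triangular matrix.
\item[P3.] Expanding symbols in a basis turns a code over $\F_{q^\kappa}$ of level $N$ into a code over $\F_q$ of level $\kappa N$. The MDS property and optimal access are preserved.
\end{itemize}

\section{A Generic Transformation for MDS Codes}\label{sectrans}

This section shows how to add a whole group of nodes to a code of the form \eqref{pc} while keeping the repair properties of the existing nodes. Following \cite{LLT}, we call the added nodes \textit{goal nodes} and the others \textit{remainder nodes}.

\subsection{The Generic Transformation}

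The input consists of two MDS families with disjoint spectra: a \textit{base} $\mathcal A$ of $n'$ matrices of order $N$, and a \textit{seed} $\mathcal K=(K_0,\ldots,K_{g-1})$ of $g$ matrices of order $L$.

\noindent\textbf{\textit{Step 1.}} Take $L$ instances of the base code, so that remainder node $i$ has the matrix $I_L\otimes A_i$.

\noindent\textbf{\textit{Step 2.}} Append $g$ goal nodes, where goal node $b$ has the matrix $K_b\otimes I_N$.

The output is a family of $n'+g$ matrices of order $LN$. Its spectrum is the union of the two given spectra.

\subsection{MDS Property and Repair Property of the New Code}

Both properties follow from one lemma. Its proof uses division by monic matrix polynomials, as in \cite{GLR}.

\begin{Lemma}\label{pairs}
Let $X,T,X',T'$ have sizes $L\times tL$, $tL\times tL$, $N\times t'N$ and $t'N\times t'N$, where $t,t'\ge1$. Suppose that the matrix with block rows $XT^u$, $u\in[0:t)$, and the matrix with block rows $X'T'^u$, $u\in[0:t')$, are nonsingular. If $T$ and $T'$ have no common eigenvalue, then the matrix with block rows
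\begin{equation}\label{joined}
\big(XT^u\otimes I_N,\ I_L\otimes X'T'^u\big),\qquad u\in[0:t+t'),
\end{equation}
is nonsingular.
\end{Lemma}
\begin{proof}
The first hypothesis gives $L\times L$ matrices $P_0,\ldots,P_t$ with $P_t=I_L$ and $\sum_uP_uXT^u=0$. Put $P(z)=\sum_uP_uz^u$.

We claim that $P(\lambda)$ is nonsingular if $\lambda$ is not an eigenvalue of $T$. Otherwise $vP(\lambda)=0$ for a row vector $v\ne0$, so $vP(z)=(z-\lambda)\sum_{u<t}h_uz^u$ with $h_{t-1}=v$. Replacing $z^u$ by $XT^u$ gives $(\sum_{u<t}h_uXT^u)(T-\lambda I)=0$. Hence $\sum_{u<t}h_uXT^u=0$, which contradicts the first hypothesis. By triangularizing $T'$, we conclude that $W=\sum_uP_u\otimes T'^u$ is nonsingular.

Now let $(p_0,\ldots,p_{t+t'-1})$ be a left null vector of \eqref{joined}. Since $P$ is monic, we can write
\[
\sum_up_uz^u=\Big(\sum_{v<t'}a_vz^v\Big)\big(P(z)\otimes I_N\big)+\sum_{u<t}b_uz^u
\]
with row vectors $a_v,b_u$. Replacing $z^u$ by $XT^u\otimes I_N$ gives $\sum_{u<t}b_u(XT^u\otimes I_N)=0$, so all $b_u$ vanish. Replacing $z^u$ by $I_L\otimes X'T'^u$ then gives
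\[
0=\sum_{u,v}a_v(P_u\otimes X'T'^{u+v})=\Big(\sum_{v<t'}a_v(I_L\otimes X'T'^v)\Big)W.
\]
So all $a_v$ vanish, and the null vector is zero.
\end{proof}

\begin{Theorem}\label{transMDS}
The output of the transformation is an MDS family.
\end{Theorem}
\begin{proof}
Consider a set $B_1$ of goal nodes and a set $B_2$ of remainder nodes. If one of them is empty, the matrix in C1 is, up to permutations, a direct sum of copies of a nonsingular matrix. Otherwise it is \eqref{joined} up to a column permutation, where
\[
X=(I_L,\ldots,I_L),\quad T=\diag(K_b)_{b\in B_1},\quad X'=(I_N,\ldots,I_N),\quad T'=\diag(A_i)_{i\in B_2}.
\]
Lemma \ref{pairs} applies.
\end{proof}

\begin{Theorem}\label{transRep}
If $R$ is a $\delta$-repair matrix of node $b$ in the seed, then $R\otimes I_N$ is one for goal node $b$. If $R$ is a $\delta$-repair matrix of node $i$ in the base, then $I_L\otimes R$ is one for remainder node $i$.
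\end{Theorem}
\begin{proof}
The two statements are symmetric, so we prove the first. We have
\[
(R\otimes I_N)(K_j\otimes I_N)=(\tilde K_j\otimes I_N)(R\otimes I_N),\qquad
(R\otimes I_N)(I_L\otimes A_i)=(I_{L/\delta}\otimes A_i)(R\otimes I_N)
\]
for $j\ne b$ and all $i$. Let $D$ consist of the goal nodes $D_1$ and the remainder nodes $D_2$. If $D_2$ is empty, the matrix in C2 is the Kronecker product of a nonsingular matrix with $I_N$. Otherwise apply Lemma \ref{pairs}, with $L/\delta$ in place of $L$, to
\[
X=(R,I_{L/\delta},\ldots,I_{L/\delta}),\qquad T=\diag\big(K_b,(\tilde K_j)_{j\in D_1}\big),\qquad t=\delta+|D_1|,
\]
and to $X'=(I_N,\ldots,I_N)$, $T'=\diag(A_i)_{i\in D_2}$. The eigenvalues of $T$ lie in the spectrum of the seed, so none of them is an eigenvalue of $T'$.
\end{proof}

We use the transformation recursively. Let $\mathcal K^{(0)},\ldots,\mathcal K^{(m-1)}$ be seeds of $g$ matrices of order $L$, with pairwise disjoint spectra. Then
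\begin{equation}\label{product}
A_{ag+b}=I_{L^{m-1-a}}\otimes K_b^{(a)}\otimes I_{L^a},\qquad a\in[0:m),\ b\in[0:g),
\end{equation}
is an MDS family of order $L^m$. A $\delta$-repair matrix $R$ of node $b$ in $\mathcal K^{(a)}$ gives the $\delta$-repair matrix $I_{L^{m-1-a}}\otimes R\otimes I_{L^a}$ of node $ag+b$. This is a selection matrix whenever $R$ is.

\section{New MDS Codes with $\delta$-Optimal Access Property for All Nodes}\label{secseed}

We now build a seed of $g$ matrices of order $\delta$, where $g=\delta$ or $g=\delta+1$.

\subsection{The Seed}

Choose nonzero elements $x_0,\ldots,x_{g-1},c$ of $\F_q$. If $g=\delta$, also choose $\mu_0,\ldots,\mu_{\delta-1}$. We require that
\begin{itemize}
\item[E1.] the $2g$ elements $x_b$ and $cx_b$ are distinct, and $c$ has multiplicative order at least $g$;
\item[E2.] if $g=\delta$, the $\mu_b$ are distinct and $\mu_b\in\{x_b^2,cx_b^2\}$.
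\end{itemize}
For $b\in[0:g)$ and $j\in[0:\delta]\setminus\{b\}$, set
\begin{equation}\label{labels}
\lambda_{b,j}=\begin{cases}x_bx_j,&\text{if }b<j<g,\\ cx_bx_j,&\text{if }j<b,\\ \mu_b,&\text{if }j=\delta=g.\end{cases}
\end{equation}
Let $\e_0,\ldots,\e_{\delta-1}$ be the standard column basis of $\F_q^\delta$, and put $\e_\delta=\mathbf 0$. For each $b$, the vectors $\e_j-\e_b$ with $j\in[0:\delta]\setminus\{b\}$ form a basis. Define $K_b$ by
\begin{equation}\label{seed}
K_b(\e_j-\e_b)=\lambda_{b,j}(\e_j-\e_b),\qquad j\in[0:\delta]\setminus\{b\}.
\end{equation}
Finally, put $R_b=\e_b^\top$ for $b<\delta$, and $R_\delta=-(1,\ldots,1)$.

The reason for the choice \eqref{labels} is the following interpolation lemma.

\begin{Lemma}\label{key}
Let $B$ be a set of $t$ indices, let $x_b$ $(b\in B)$ be distinct nonzero elements, and let $c$ have multiplicative order at least $t$. Suppose that polynomials $p_b$ $(b\in B)$ of degree less than $t$ satisfy
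\[
p_b(x_bx_j)=p_j(x_bx_j)\quad\text{and}\quad p_b(cx_bx_j)=p_j(cx_bx_j)
\]
for all distinct $b,j\in B$. Then all the $p_b$ are equal.
\end{Lemma}
\begin{proof}
Interpolation in $y$ gives a polynomial $F(y,z)=\sum_{u,v<t}F_{u,v}y^uz^v$ with $F(x_b,z)=p_b(x_bz)$ for all $b\in B$. By hypothesis, both
\[
F(y,z)-F(z,y)\qquad\text{and}\qquad F(y,cz)-F(z,cy)
\]
vanish at $(x_b,x_j)$ for $b\ne j$, and they clearly vanish for $b=j$. Their degree in each variable is less than $t$, so both are zero. Thus $F_{u,v}=F_{v,u}$ and $c^vF_{u,v}=c^uF_{v,u}$. Since $1,c,\ldots,c^{t-1}$ are distinct, $F_{u,v}=0$ for $u\ne v$. Hence $F(y,z)=p(yz)$ for a single polynomial $p$. Then $p_b(x_bz)=p(x_bz)$, and so $p_b=p$.
\end{proof}

\begin{Lemma}\label{seedok}
Under E1 and E2, $(K_0,\ldots,K_{g-1})$ is an MDS family, and $R_b$ is a $\delta$-repair matrix of node $b$.
\end{Lemma}
\begin{proof}
For C1, let $|B|=t$ and suppose that row vectors $v_0,\ldots,v_{t-1}$ satisfy $\sum_uv_uK_b^u=0$ for all $b\in B$. Put $p_j(z)=\sum_u(v_u\e_j)z^u$ for $j\in[0:\delta]$, so that $p_\delta=0$. By \eqref{seed},
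\[
p_j(\lambda_{b,j})=p_b(\lambda_{b,j}),\qquad b\in B,\ j\in[0:\delta]\setminus\{b\}.
\]
For distinct $b,j\in B$ we have $\{\lambda_{b,j},\lambda_{j,b}\}=\{x_bx_j,cx_bx_j\}$. By Lemma \ref{key}, all $p_b$ with $b\in B$ equal one polynomial $p$. For $j\notin B$, the polynomial $p_j-p$ vanishes at the $t$ points $\lambda_{b,j}$, $b\in B$. These points are distinct, by E1 if $j<g$ and by E2 if $j=g$. So $p_j=p$ for every $j\in[0:\delta]$. As $p_\delta=0$, all the $v_u$ vanish.

For C2, fix $b$. For distinct $j,l\in[0:\delta]$, the number $R_b(\e_l-\e_j)$ is $1$ if $l=b$, is $-1$ if $j=b$, and is $0$ otherwise. Evaluating on the bases in \eqref{seed} gives
\[
R_bK_j=\lambda_{j,b}R_b\quad(j\in[0:g)\setminus\{b\}),\qquad R_bK_b^t(\e_l-\e_b)=-\lambda_{b,l}^t\quad(l\in[0:\delta]\setminus\{b\}).
\]
After a change of basis in its first $\delta$ columns, the matrix in C2 is therefore the Vandermonde matrix of the points $\lambda_{b,l}$ $(l\ne b)$ and $\lambda_{j,b}$ $(j\in D)$. These points are $x_b$ times distinct members of the list in E1, so the matrix is nonsingular.
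\end{proof}

\subsection{Choice of the Field Elements}

The elements \eqref{labels} may repeat, and we now make them repeat as often as we can. Define
\[
\nu_q(g)=3g-\max\{2,\gcd(g,q-1)\},\qquad\text{so that}\quad 2g\le\nu_q(g)\le3g-2.
\]

\begin{Lemma}\label{elements}
If $q>\nu_q(g)\,m$ with $m\ge1$, then there are elements satisfying E1 and E2, and an element $\theta\ne0$, such that the seeds $(\theta^aK_b)_{b\in[0:g)}$, $a\in[0:m)$, have pairwise disjoint spectra.
\end{Lemma}
\begin{proof}
Put $Q=q-1$, $h=\gcd(g,Q)$, $w=g/h$ and $\nu=\nu_q(g)$. Let $\omega$ be a primitive element and let $G$ be the subgroup of $\F_q^*$ of order $h$. Its cosets are $\omega^uG$ for $u\in[0:Q/h)$, and $Q/h\ge2w$.

Let $x_0,\ldots,x_{g-1}$ be the elements of $\bigcup_{u\in[0:w)}\omega^uG$. Let $\Pi$ be the product of the primes that divide $Q$ but not $w$, and set
\[
c=\omega^{\,w+\Pi Q/h}\in\omega^wG.
\]
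Since $\gcd(w,Q/h)=1$, each prime factor of $Q$ divides exactly one of $w$ and $\Pi Q/h$. So $c$ is primitive. The elements $cx_b$ fill the cosets with $u\in[w:2w)$, and E1 follows.

If $g=\delta$, set $\mu_b=cx_b^2$ when $x_j=-x_b$ for some $j<b$, and $\mu_b=x_b^2$ otherwise. For even $q$ the first case never occurs and squaring is injective. For odd $q$ the element $c$ is a nonsquare, so $\mu_b=\mu_j$ with $b\ne j$ would require $x_j=-x_b$ with both indices in the same case. The rule excludes this, so E2 holds.

Every $\lambda_{b,j}$ lies in a coset $\omega^uG$ with $0\le u\le3w-2$. If $h\ge2$, these are $3w-1=\nu/h$ consecutive cosets. If $h=1$, the $x_b$ are $1,\omega,\ldots,\omega^{g-1}$ with $g\le Q/2$, so no two of them are negatives of each other. Then no $\mu_b$ equals $cx_b^2$, and only the $3g-2=\nu$ exponents $u\le3g-3$ are needed. In both cases $\theta=\omega^{\nu/h}$ works, because $m\nu/h\le Q/h$.
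\end{proof}

\subsection{The New Codes}

\begin{Theorem}\label{main}
Let $2\le\delta\le r=n-k<n$.
\begin{itemize}
\item[(i)] If $q>\nu_q(\delta)\lceil n/\delta\rceil$, in particular if $q>(3\delta-2)\lceil n/\delta\rceil$, there is an explicit $(n,k)$ MDS code over $\F_q$ with the $\delta$-optimal access property for all nodes and with $N=\delta^{\lceil n/\delta\rceil}$.
\item[(ii)] If $q>\nu_q(\delta+1)\lceil n/(\delta+1)\rceil$, in particular if $q>(3\delta+1)\lceil n/(\delta+1)\rceil$, there is an explicit $(n,k)$ MDS code over $\F_q$ with the $\delta$-optimal repair property for all nodes and with $N=\delta^{\lceil n/(\delta+1)\rceil}$.
\end{itemize}
\end{Theorem}
\begin{proof}
Take $g=\delta$ for (i) and $g=\delta+1$ for (ii), and put $m=\lceil n/g\rceil$. By Lemmas \ref{seedok} and \ref{elements} and by P2, we may use $K_b^{(a)}=\theta^aK_b$ in \eqref{product}. Keep the first $n$ matrices, as P1 allows, and apply Lemma \ref{basic}. When $g=\delta$, every $R_b$ is a selection matrix.
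\end{proof}

\begin{Example}
Let $(n,k)=(9,5)$, $\delta=3$ and $q=19$. Then $\nu_q(3)=6$, and we can take $(x_0,x_1,x_2)=(1,7,11)$, $c=2$, $(\mu_0,\mu_1,\mu_2)=(1,11,7)$ and $\theta=4$. The seed is
\[
K_0=\begin{pmatrix}1&13&9\\0&7&0\\0&0&11\end{pmatrix},\quad
K_1=\begin{pmatrix}14&0&0\\16&11&10\\0&0&1\end{pmatrix},\quad
K_2=\begin{pmatrix}3&0&0\\0&2&0\\4&5&7\end{pmatrix}.
\]
Node $3a+b$ has the matrix $I_{3^{2-a}}\otimes4^aK_b\otimes I_{3^a}$, so $N=27$. To repair it, each of any seven helpers reads the nine symbols whose index has ternary digit $b$ at weight $3^a$. For the same $n,k,\delta$, the code of \cite{LLT} has $N=243$ and $q\ge24$, and the bound of \cite{LWHY} is $q\ge31$.
\end{Example}

\section{Lower Bounds on the Sub-packetization Level and the Field Size}

In this section the code and the decoding maps need not be linear. For linear codes with a single repair degree, inequalities like (i) below appear in \cite{TWB,BVK}. Part (ii) brings in the field size.

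\begin{Lemma}\label{inter}
Let $U$ be a nonempty set of at most $k$ nodes of an $(n,k)$ MDS code. Suppose that each $i\in U$ has the $\eta_i$-optimal access property, $2\le\eta_i\le r$, with access set $S_i$. Put $S_U=\bigcap_{i\in U}S_i$. Then
\begin{itemize}
\item[(i)] $|S_U|\le N/\prod_{i\in U}\eta_i$;
\item[(ii)] if $S_U\ne\emptyset$ and $|U|\le k-2$, then $q^{|S_U|}\ge\max\{k-|U|,r\}+1$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $\mathcal I\supseteq U$ be a set of $k$ nodes. Their $kN$ symbols are free variables that determine the codeword. Fix $i\in U$, put $J=\mathcal I\setminus\{i\}$, and let $\mathcal P$ be any set of $\eta_i$ nodes outside $\mathcal I$. Since $J\cup\mathcal P$ can repair node $i$, for fixed $(\f_j)_{j\in J}$ the map
\begin{equation}\label{bij}
\f_i\longmapsto(\f_p|_{S_i})_{p\in\mathcal P}
\end{equation}
is injective. Both sides have $q^N$ values, so it is bijective. Its inverse is the repair map, which involves the nodes of $J$ only through $(\f_j|_{S_i})_{j\in J}$. So the same is true of \eqref{bij}.

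Apply this observation to every $i\in U$, and set $S_\emptyset=[0:N)$. We find that for $p\notin\mathcal I$ and $j\in\mathcal I$,
\begin{equation}\label{dep}
\f_p|_{S_U}\text{ depends on }\f_j\text{ only through }\f_j|_{S_{U\setminus\{j\}}}.
\end{equation}

(i) Keep $(\f_j)_{j\in J}$ fixed. As \eqref{bij} is bijective, $(\f_p|_{S_U})_{p\in\mathcal P}$ takes $q^{\eta_i|S_U|}$ values. By \eqref{dep}, it is a function of $|S_{U\setminus\{i\}}|$ symbols. Hence $\eta_i|S_U|\le|S_{U\setminus\{i\}}|$, and (i) follows by induction on $|U|$.

(ii) Keep the codewords with $\f_i=\mathbf 0$ for all $i\in U$, and restrict the other nodes to $S_U$. Since \eqref{dep} holds for every $\mathcal I\supseteq U$, the result is an MDS code of dimension $k'=k-|U|\ge2$ and redundancy $r\ge2$ over an alphabet of size $a=q^{|S_U|}$.

It remains to apply two classical counts. Puncturing to length $k'+2$ gives minimum distance $3$, so sphere packing yields $1+(k'+2)(a-1)\le a^2$. Shortening to dimension $2$ gives $a^2$ words of length $r+2$, any two of which agree in at most one position. A fixed word agrees with $a-1$ others in each position, so $1+(r+2)(a-1)\le a^2$. Thus $a\ge k'+1$ and $a\ge r+1$.
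\end{proof}

\begin{Theorem}\label{tradeoff}
Let $2\le\delta\le r$, $m=\lceil n/\delta\rceil$ and $k\ge m+2$. Let $N_{\min}$ be the least sub-packetization level of an $(n,k)$ MDS code over $\F_q$ with the $\delta$-optimal access property for all nodes. Then, for every prime power $q$,
\[
\delta^m\big\lceil\log_q(\max\{k-m,r\}+1)\big\rceil\ \le\ N_{\min}\ \le\ \delta^m\big\lceil\log_q((3\delta-2)m+1)\big\rceil .
\]
In particular, $\log_qn-2<N_{\min}/\delta^m<\log_qn+4$, and $N_{\min}=\delta^m$ is possible only if $q>n/4$.
\end{Theorem}
\begin{proof}
The upper bound follows from Theorem \ref{main} and P3. For the lower bound, the $n$ access sets have total size $nN/\delta$, so some position lies in at least $m$ of them. Let $U$ consist of $m$ such nodes. Lemma \ref{inter} gives $N\ge\delta^m|S_U|$ and $q^{|S_U|}\ge\max\{k-m,r\}+1$. The last assertions follow from $\max\{k-m,r\}+1\ge(n-m)/2+1>n/4$ and $(3\delta-2)m+1<6n$.
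\end{proof}

\begin{Remark}
For a linear code with $N=\delta^m$, the proof produces a linear $[n-m,k-m]$ MDS code over $\F_q$ with $k-m<q$. When $q$ is prime, such a code has length at most $q+1$ by Ball's theorem \cite{Ball}. So $q\ge n-m-1$ is then necessary, while $q>2\delta m$ suffices if $\delta\mid q-1$.
\end{Remark}

From now on, $\Delta=\{\delta_0<\cdots<\delta_{s-1}\}\subseteq[2:r]$ and $\delta_{-1}=1$. A code has the \textit{$\Delta$-optimal access property} if all its nodes have the $\delta$-optimal access property for every $\delta\in\Delta$. Put
\[
N^*(n,\Delta)=\prod_{j=0}^{s-1}(\delta_j/\delta_{j-1})^{n/\delta_j}.
\]

\begin{Theorem}\label{multilower}
An $(n,k)$ MDS code with the $\Delta$-optimal access property has $N\ge\min\{2^k,N^*(n,\Delta)\}$.
\end{Theorem}
\begin{proof}
For a position $x$, let $u_i(x)$ be the largest $\delta\in\Delta$ for which the access set of node $i$ contains $x$, and let $u_i(x)=1$ if there is none. At least a fraction $1/\delta_j$ of the positions have $u_i(x)\ge\delta_j$. So the average of $\ln u_i(x)$ is at least $\sum_j\delta_j^{-1}\ln(\delta_j/\delta_{j-1})$, and some $x$ has $\prod_iu_i(x)\ge N^*(n,\Delta)$. If at most $k$ nodes have $u_i(x)>1$, apply Lemma \ref{inter}(i) to them with $\eta_i=u_i(x)$. This gives $N\ge N^*(n,\Delta)$. Otherwise apply it to $k$ of them, which gives $N\ge2^k$.
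\end{proof}

\section{New MDS Codes with Multiple Repair Degrees}

We first reduce the construction of a seed with several repair degrees to a combinatorial problem. We then solve that problem in two ways.

\subsection{Seeds from Level Systems}

\begin{Definition}
Let $g\ge\max\Delta$. A \textit{level system} for $g$ nodes is a finite nonempty set $\Omega$ with functions $u_i:\Omega\to\{1\}\cup\Delta$, $i\in[0:g)$, that have the following property. For each $i$ and each $\delta\in\Delta$, put $S_{i,\delta}=\{x:u_i(x)\ge\delta\}$. Then there is a map $\varphi:\Omega\to S_{i,\delta}$ that fixes $S_{i,\delta}$ pointwise, has all fibers of size $\delta$, and satisfies
\begin{equation}\label{mono}
u_j(\varphi(y))\le u_j(y)\qquad\text{for all }y\in\Omega\text{ and }j\ne i.
\end{equation}
\end{Definition}

The next proof chooses generic coefficients, as \cite{RKV} does for a single repair degree.

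\begin{Theorem}\label{level}
Suppose that there is a level system for $g$ nodes with $|\Omega|=L$. Let $m=\lceil n/g\rceil$ and
\[
q>\max\{2^{g+1}g^4L,\ (m-1)g^2L^2\}.
\]
Then there is a linear $(n,k)$ MDS code over $\F_q$ with the $\Delta$-optimal access property and $N=L^m$.
\end{Theorem}
\begin{proof}
Index rows and columns by $\Omega$. Let the $(x,y)$ entry of $K_i$ be a new indeterminate if $u_j(x)\le u_j(y)$ for all $j\ne i$, and zero otherwise. Let $R_{i,\delta}$ be the selection matrix of $S_{i,\delta}$, a set of size $L/\delta$. If $j\ne i$, a row of $K_j$ indexed by $S_{i,\delta}$ is supported on $S_{i,\delta}$. Hence $R_{i,\delta}K_j=\tilde K_jR_{i,\delta}$, where $\tilde K_j$ is a principal submatrix of $K_j$.

We show that each determinant in C1 and C2 is a nonzero polynomial. Take distinct elements $\alpha_0,\ldots,\alpha_{g-1}$ of $\F_q$. For C1, the substitution $K_j=\alpha_jI_L$ gives a direct sum of Vandermonde matrices.

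For C2, fix $i,\delta,D$ and the corresponding map $\varphi$. Number the elements of each fiber by $\tau(y)\in[0:\delta)$, with $\tau=0$ on $S_{i,\delta}$. Take distinct $\beta_0,\ldots,\beta_{\delta-1}$ different from all $\alpha_j$. Substitute $K_j=\alpha_jI_L$ for $j\ne i$, and define $K_i$ on the standard basis $(\e_y)_{y\in\Omega}$ by
\[
K_i\e_x=\beta_0\e_x\quad(x\in S_{i,\delta}),\qquad
K_i(\e_y-\e_{\varphi(y)})=\beta_{\tau(y)}(\e_y-\e_{\varphi(y)})\quad(y\notin S_{i,\delta}).
\]
The off-diagonal entries of $K_i$ are in the positions $(\varphi(y),y)$, which \eqref{mono} permits. In this eigenbasis, the matrix in C2 splits into one block for each fiber. Up to the signs of its columns, each block is the Vandermonde matrix of $\beta_0,\ldots,\beta_{\delta-1}$ and $(\alpha_j)_{j\in D}$. So the determinant is nonzero.

There are at most $2^g+g^22^{g-1}\le2^gg^2$ determinants. Each has order at most $gL$ and entries of degree less than $2g$. Their product is thus a nonzero polynomial of degree less than $q$, so it is nonzero at some point over $\F_q$. This point gives an MDS family in which every $R_{i,\delta}$ is a $\delta$-repair matrix.

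Its spectrum $\Sigma$ has at most $gL$ elements. We can therefore choose $\theta_0,\ldots,\theta_{m-1}\in\F_q$ one at a time so that the sets $\Sigma+\theta_a$ are disjoint, since each step excludes at most $(m-1)g^2L^2$ values. Use $K_b^{(a)}=K_b+\theta_aI_L$ in \eqref{product}, and apply P1, P2 and Lemma \ref{basic}.
\end{proof}

\subsection{The Optimal Level for Divisor Chains}

\begin{Theorem}\label{chain}
Suppose that $\delta_0\mid\delta_1\mid\cdots\mid\delta_{s-1}\mid n$. There is a constant $C_\Delta$ such that every field with $q>C_\Delta n$ admits a linear $(n,k)$ MDS code with the $\Delta$-optimal access property and $N=N^*(n,\Delta)$. If $n\ge r\delta_{s-1}$, no such code over any field has a smaller level.
\end{Theorem}
\begin{proof}
Put $g=\delta_{s-1}$ and $a_j=\delta_j/\delta_{j-1}$. Take the rooted tree with leaves $[0:g)$ at height $0$ in which every vertex of height $j+1$ has $a_j$ children. An element of $\Omega$ is a choice of one child at every internal vertex. There are $g/\delta_j$ vertices of height $j+1$, so $|\Omega|=N^*(g,\Delta)$. Let $u_i$ be the largest $\delta_j$ such that the ancestors of $i$ of heights $1,\ldots,j+1$ all point toward $i$, and let $u_i=1$ if there is none.

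For the pair $(i,\delta_j)$, let $\varphi$ redirect these $j+1$ ancestors toward $i$. It fixes $S_{i,\delta_j}$, and its fibers have size $a_0\cdots a_j=\delta_j$. In $\varphi(y)$, the pointers from any of these ancestors lead to $i$. So a path of pointers that ends at another leaf avoids them and is already present in $y$. This proves \eqref{mono}. Theorem \ref{level} now gives the code.

For optimality, use $a_j\le2^{a_j-1}$ to obtain
\[
\log_2N^*(n,\Delta)\le\sum_j\Big(\frac n{\delta_{j-1}}-\frac n{\delta_j}\Big)=n-\frac n{\delta_{s-1}}\le k,
\]
and apply Theorem \ref{multilower}.
\end{proof}

\subsection{Arbitrary Sets of Repair Degrees}

With the convention $1/\delta_s=0$, define a probability distribution and its entropy by
\[
\pi_j=\delta_0\Big(\frac1{\delta_j}-\frac1{\delta_{j+1}}\Big)\quad(j\in[0:s)),\qquad H=-\sum_j\pi_j\ln\pi_j .
\]
The level system below is a discrete form of Latin hypercube sampling \cite{MBC}. It relies on the negative dependence of a random permutation \cite{JP}, and we prove the instance that we need.

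\begin{Lemma}\label{deal}
If $g=\delta_0M\ge r$ for an integer $M$, there is a level system for $g$ nodes with $|\Omega|\le(\delta_0\mathrm e^H)^M(4g/r)^{6r}$.
\end{Lemma}
\begin{proof}
\textit{1) Construction.} Split the nodes into $M$ teams of size $\delta_0$, and take $M$ cards numbered by $p\in[0:M)$. Card $p$ has
\[
\ell_p=\lcm\{\delta\in\Delta:p<g/\delta<p+1\}
\]
faces, where $\lcm\emptyset=1$. Call the card \textit{plain} if $\ell_p=1$. The level of its face $v\in[1:\ell_p]$ is the largest $\delta\in\Delta$ with $p+v/\ell_p\le g/\delta$. Such a $\delta$ exists because $M=g/\delta_0$. The cards have two properties.
\begin{itemize}
\item[(a)] If $p<p'$, every face of card $p$ has level at least that of every face of card $p'$.
\item[(b)] The fraction of the faces of card $p$ with level at least $\delta$ is the length of $[p,p+1]\cap[0,g/\delta]$. The sum of these fractions over $p$ is $g/\delta$.
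\end{itemize}

An \textit{outcome} consists of a leader in every team, a face for every card, and a bijection between cards and teams. Identify two outcomes if they differ by a permutation of plain cards of equal level, and let $\Omega$ be the set of classes. All classes have the same size, so a uniform outcome gives a uniform element of $\Omega$. If node $i$ is a leader, let $u_i$ be the level of the face held by its team. Otherwise let $u_i=1$. By (b), $|S_{i,\delta}|=|\Omega|/\delta$.

\textit{2) The map $\varphi$.} Fix $i$ and $\delta$, and write $S=S_{i,\delta}$. Let $\bar S$ consist of the elements outside $S$ in which $i$ is a leader. Let $\mathcal L_p$ be the law of $(u_j)_{j\ne i}$ given that $i$ is a leader and its team holds card $p$. Conditioning also on the face of card $p$ does not change this law.

For $p\le p'$, exchange the holders of cards $p$ and $p'$. By (a), this couples $\mathcal L_p$ with $\mathcal L_{p'}$ so that the first vector is at most the second in every coordinate. On $S$ the team of $i$ holds a card $p\le\lfloor g/\delta\rfloor$, and on $\bar S$ it holds a card $p'\ge\lfloor g/\delta\rfloor$. So the conditional laws on $S$ and $\bar S$ are mixtures of such $\mathcal L_p$ and $\mathcal L_{p'}$, respectively. Hence, if $\bar S\ne\emptyset$, a uniform $y\in\bar S$ can be coupled with a uniform $x\in S$ so that $u_j(x)\le u_j(y)$ for all $j\ne i$.

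Now start from a uniform $y\in\Omega$ and make $i$ the leader of its team. The result is uniform on $S\cup\bar S$. If it lies in $\bar S$, move it to $S$ by the coupling. This random map fixes $S$, has uniform output on $S$, and raises no $u_j$ with $j\ne i$. Its transition probabilities from $\Omega\setminus S$ to $S$ form a nonnegative matrix with row sums $1$ and column sums $\delta-1$. By the integrality of bipartite flows, there is a $0/1$ matrix with the same sums and with support contained in that of this matrix. It defines $\varphi$.

\textit{3) The number of deals.} Let $\sigma$ cards be nonplain, and let $M_j$ plain cards have level $\delta_j$. By (b), $M_j\le M\pi_j$. The multinomial theorem bounds the number of distinct deals by
\[
M^\sigma\frac{(M-\sigma)!}{\prod_jM_j!}\le g^\sigma\prod_j\pi_j^{-M_j}\le g^\sigma\mathrm e^{MH}.
\]
Each nonplain card has the form $p=\lfloor g/\delta\rfloor$, so $\sigma\le\min\{r,2\sqrt g\}$. It follows that $g^\sigma\le(\mathrm eg/r)^{4r}$. For $r\le\sqrt g$ this holds because $g\le(g/r)^2$. For $r>\sqrt g$ it holds because $(\mathrm eg/x)^x$ is increasing on $(0,g]$.

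\textit{4) The number of faces.} The integers $\delta\in[1:r]$ with $\lfloor g/\delta\rfloor=p$ form an interval $[a_p+1:a_p+l_p]$, possibly empty. For $p\ge1$, these intervals partition $[1:r]$. We use the standard divisibility
\[
\lcm(a+1,\ldots,a+l)\ \Big|\ \lcm(1,\ldots,l)\binom{a+l}{l}.
\]
To see it, note that every prime power $\rho>l$ with a multiple in $[a+1:a+l]$ contributes $\lfloor\frac{a+l}\rho\rfloor-\lfloor\frac a\rho\rfloor\ge1$ to Legendre's formula for the binomial coefficient, and no term of that formula is negative.

Hanson \cite{Hanson} proved that $\lcm(1,\ldots,l)\le3^l$. The binomial coefficients of consecutive intervals multiply to a multinomial coefficient. Since $\sum_{p\ge1}\frac1{p(p+1)}=1$, we obtain
\[
\prod_p\ell_p\le3^r\frac{r!}{\prod_pl_p!}\le3^r\prod_{p\ge1}\big(p(p+1)\big)^{l_p}\le3^r\prod_{\delta=1}^r\frac{2g^2}{\delta^2}\le\Big(\frac{7g}r\Big)^{2r},
\]
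where the last step uses $r!\ge(r/\mathrm e)^r$. There are $\delta_0^M$ choices of leaders, and $49\,\mathrm e^4<4^6$. Multiplying the three counts proves the lemma.
\end{proof}

\begin{Theorem}\label{all}
For all $n>r\ge2$, every nonempty $\Delta\subseteq[2:r]$ and every prime power $q$, there is a linear $(n,n-r)$ MDS code over $\F_q$ with the $\Delta$-optimal access property and
\[
N\le(\delta_0\mathrm e^H)^{\lceil n/\delta_0\rceil}\,2^{O(r\log(2n/r))},\qquad\text{where}\quad\delta_0\mathrm e^H\le\min\{\lcm(\Delta),\,9\delta_0^2\}.
\]
The implied constant is absolute. In particular, $\Delta=[2:r]$ is achieved with $N\le6^n2^{O(r\log(2n/r))}=2^{O(n)}$.
\end{Theorem}
\begin{proof}
Every $\pi_j$ is a positive multiple of $\delta_0/\lcm(\Delta)$, so $\delta_0\mathrm e^H\le\lcm(\Delta)$. Next, $(\pi_j)$ arises by merging masses of the distribution $\delta_0/(u(u+1))$, $u\ge\delta_0$, and merging does not increase entropy. Summation by parts and the inequality $\ln\frac{u+1}{u-1}\le\frac{2u}{u^2-1}$ give
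\begin{align*}
H&\le\sum_{u\ge\delta_0}\frac{\delta_0}{u(u+1)}\ln\frac{u(u+1)}{\delta_0}
=\ln(\delta_0+1)+\delta_0\sum_{u>\delta_0}\frac1u\ln\frac{u+1}{u-1}\\
&\le\ln(\delta_0+1)+2-\frac1{\delta_0+1}\le\ln\delta_0+\frac{13}6<\ln(9\delta_0).
\end{align*}

Apply Lemma \ref{deal} with $M=\lceil n/\delta_0\rceil$, so that $n\le g<2n$. The size of the level system satisfies
\[
L\le(\delta_0\mathrm e^H)^{\lceil n/\delta_0\rceil}(8n/r)^{6r}=2^{O(n)}.
\]
Theorem \ref{level} with $m=1$ gives a code of level $L$ over $\F_{q^\kappa}$ for some $\kappa=O(n)$. By P3, it is a code of level $\kappa L$ over $\F_q$. Finally, $n\le(2n/r)^r$, so the error term absorbs $\kappa$.
\end{proof}

For $k\ge n/2$, Lemma \ref{inter}(i) and the averaging in the proof of Theorem \ref{tradeoff} show that the single value $\delta_0$ already requires $N\ge\delta_0^{\lceil n/\delta_0\rceil}$. So when $r$ is fixed and $n$ grows, supporting all larger values of $\delta$ as well multiplies $\log N$ by at most an absolute constant.

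\section{Conclusion}

We constructed explicit MDS codes with the $\delta$-optimal access property and the least possible sub-packetization level over fields of size about $3n$, for every $\delta$. We also determined the least level over an arbitrary field up to an additive constant in the factor $\log_qn$. For several repair degrees, we reduced the level from $2^{\Theta(nr)}$ to $2^{O(n)}$, which is the right order in the exponent at high rate, and we found the exact level for divisor chains.

Several questions remain open. We have not determined the best constant in the field size, nor the best base of the exponential when $\Delta$ is not a divisor chain. It would be useful to have closed-form versions of the codes in Theorems \ref{chain} and \ref{all}. Finally, our converses use the standard assumption that the access set does not depend on the helpers. Without it, puncturing to $d+1$ nodes and applying \cite[Theorem 1]{BVK} gives $N\ge\min\{\delta^{\lceil d/\delta\rceil},\delta^{k-1}\}$ for linear codes with linear repair, and we do not know whether such dependence can lower the level.

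\begin{thebibliography}{99}
\bibitem{Dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \textit{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.
\bibitem{TWB} I. Tamo, Z. Wang, and J. Bruck, ``Access versus bandwidth in codes for storage,'' \textit{IEEE Trans. Inf. Theory}, vol. 60, no. 4, 2014.
\bibitem{BVK} S. B. Balaji, M. Vajha, and P. V. Kumar, ``On lower bounds on sub-packetization level of MSR codes and on the structure of optimal-access MSR codes achieving the bound,'' arXiv:1710.05876.
\bibitem{YB2} M. Ye and A. Barg, ``Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization,'' arXiv:1605.08630.
\bibitem{SVK} B. Sasidharan, M. Vajha, and P. V. Kumar, ``An explicit, coupled-layer construction of a high-rate MSR code with low sub-packetization level, small field size and all-node repair,'' arXiv:1607.07335.
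\bibitem{LTT} J. Li, X. Tang, and C. Tian, ``A generic transformation to enable optimal repair in MDS codes for distributed storage systems,'' arXiv:1604.07671.
\bibitem{RKV} A. S. Rawat, O. O. Koyluoglu, and S. Vishwanath, ``Progress on high-rate MSR codes: Enabling arbitrary number of helper nodes,'' arXiv:1601.06362.
\bibitem{YB1} M. Ye and A. Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' arXiv:1604.00454.
\bibitem{VBK} M. Vajha, S. B. Balaji, and P. V. Kumar, ``Small-$d$ MSR codes with optimal access, optimal sub-packetization and linear field size,'' arXiv:1804.00598.
\bibitem{LLT} Y. Liu, J. Li, and X. Tang, ``A generic transformation to generate MDS storage codes with $\delta$-optimal access property,'' arXiv:2107.07733.
\bibitem{LWHY} G. Li, N. Wang, S. Hu, and M. Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' arXiv:2303.10467.
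\bibitem{LLT2} Y. Liu, J. Li, and X. Tang, ``Optimal repair/access MDS array codes with multiple repair degrees,'' arXiv:2205.13446.
\bibitem{LTS} J. Li, X. Tang, and L. Song, ``New minimum storage regenerating codes with small sub-packetization levels for all admissible repair degrees,'' arXiv:2610.15329.
\bibitem{RSK} K. V. Rashmi, N. B. Shah, and P. V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \textit{IEEE Trans. Inf. Theory}, vol. 57, no. 8, 2011.
\bibitem{GLR} I. Gohberg, P. Lancaster, and L. Rodman, \textit{Matrix Polynomials}. Academic Press, 1982.
\bibitem{Ball} S. Ball, ``On sets of vectors of a finite vector space in which every subset of basis size is a basis,'' \textit{J. Eur. Math. Soc.}, vol. 14, 2012.
\bibitem{MBC} M. D. McKay, R. J. Beckman, and W. J. Conover, ``A comparison of three methods for selecting values of input variables in the analysis of output from a computer code,'' \textit{Technometrics}, vol. 21, 1979.
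\bibitem{JP} K. Joag-Dev and F. Proschan, ``Negative association of random variables with applications,'' \textit{Ann. Statist.}, vol. 11, 1983.
\bibitem{Hanson} D. Hanson, ``On the product of the primes,'' \textit{Canad. Math. Bull.}, vol. 15, 1972.
\end{thebibliography}
\end{document}
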